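\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title[The singular series of a cubic form in ten variables]{A short proof of the convergence of the singular series of a cubic form in ten or more variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernert proved that a cubic form in $n \ge 10$ variables satisfying Davenport's Geometric Condition has an absolutely convergent, positive singular series. We give a simpler proof, which treats all $n \ge 10$ at once. The elimination argument previously needed for ten variables is replaced by an elementary lemma on the repeated roots of a polynomial in one variable. We also observe that the result fails for nine variables.
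\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a cubic form in $n$ variables with integer coefficients. For a suitable box $\mathcal{B} \subset \mathbb{R}^n$, the circle method predicts that
\begin{equation}\label{asymp}
\#\{\bx \in \Z^n \cap P\mathcal{B}: C(\bx)=0\}=(\mathfrak{I}\mathfrak{S}+o(1))P^{n-3} \qquad (P \to \infty),
\end{equation}
where $\mathfrak{I}$ is the \textit{singular integral} and $\mathfrak{S}$ is the \textit{singular series}. Degenerate forms can have far more zeros than this, so some hypothesis is needed.

The customary one concerns the Hessian matrix
\[
M(\bx)=\left(\frac{\partial^2 C}{\partial x_i\partial x_j}(\bx)\right)_{1 \le i,j \le n},
\]
whose entries are linear forms with integer coefficients. We write $D(\bx)$ for its determinant and, when $\bx \in \Z^n$, we write $r(\bx)$ and $r_p(\bx)$ for its ranks over $\Q$ and $\F_p$. \textit{Davenport's Geometric Condition} asks that
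\begin{equation}\label{gc}
\#\{\bx \in \Z^n: |\bx| \le P,\ r(\bx)=r\} \ll P^{r+\varepsilon} \qquad (0 \le r \le n).
\end{equation}
(The matrix used in \cite{bernert} is $M(\bx)/6$, which gives the same condition.) The following two results explain its importance. Neither is used in our proofs.

\begin{oldthm}[Davenport \cite{davenport}]
Every cubic form without a non-trivial integer zero satisfies \eqref{gc}.
\end{oldthm}

\begin{oldthm}[Heath-Brown \cite{hb}]
For $n \ge 14$, condition \eqref{gc} implies \eqref{asymp} with $\mathfrak{I}\mathfrak{S}>0$.
\end{oldthm}

Together they give a non-trivial zero whenever $n \ge 14$, where Davenport had required $n \ge 16$. Bonolis, Browning, Glas and Wang \cite{bbgw} have recently obtained a zero in the optimal range $n \ge 10$. Their calculation of the main term is based on Bernert's work \cite{bernert} on the singular series, which is the subject of this note.

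\section{Main results}

The singular series is
\[
\mathfrak{S}=\sum_{q=1}^{\infty}\ \sum_{\substack{a \bmod q\\ (a,q)=1}} \frac{S(q,a)}{q^n}, \qquad \text{where} \qquad S(q,a)=\sum_{\bx \bmod q} e\left(\frac{aC(\bx)}{q}\right).
\]
By its absolute convergence we mean the convergence of $\sum_q A(q)$, where
\[
A(q)=\sum_{\substack{a \bmod q\\ (a,q)=1}} \frac{|S(q,a)|}{q^n}.
\]
Heath-Brown \cite{hb} deduced this from \eqref{gc} for $n \ge 11$, and Bernert \cite[Theorem 1]{bernert} reached $n=10$. Our aim is a simpler proof of Bernert's theorem.

\begin{theorem}\label{thm1}
Let $C$ be an integral cubic form in $n \ge 10$ variables satisfying \eqref{gc}. Then $\sum_q A(q)<\infty$ and $\mathfrak{S}>0$.
\end{theorem}

Like both earlier proofs, ours uses van der Corput differencing and Heath-Brown's idea of averaging over prime moduli. The difficulty is then to control the shifts $\bh$ for which $r_p(\bh)$ is much smaller than $r(\bh)$. For $n=10$, the proof in \cite[Section 4]{bernert} needs a separate count of the pairs $(\bh,p)$ with $r(\bh)=10$ and $r_p(\bh)=6$. It finds a short kernel vector by the pigeonhole principle and applies Cramer's rule for each value of an auxiliary vector. It then eliminates a variable between two forms depending on that vector, and bootstraps divisibility by $p$ before counting divisors.

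We replace all of these steps by Lemma \ref{key}: \emph{for almost all $\bh$ one has $r_p(\bh) \ge 2n/3$ at every large prime at once.} The reason is that a polynomial dividing $D$ more than $n/3$ times has degree at most two, so its non-zero values are too small to be divisible by $p$. With this lemma, one estimate covers every $n \ge 10$. The convergence is proved from scratch. For positivity we quote, as does \cite{bernert}, Lewis's theorem on $p$-adic zeros.

Two familiar ideas enter Lemma \ref{key}. Restricting to lines and confining $p$ to the divisors of a discriminant or resultant is the mechanism of Ekedahl's sieve \cite{ekedahl}; see also \cite{poonen,bhargava}. The link between the corank of a Hessian and the repeated factors of its determinant is classical; see Segre \cite{segre}. The threshold $2n/3$ also occurs in \cite[Section 3]{bbgw}, in a lower bound for the generic Hessian rank on $C=0$. That bound, like the accompanying one for the singular locus, is stated for forms without a non-trivial rational zero, a stronger hypothesis than \eqref{gc}.

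Finally, a classical form shows that the range in Theorem \ref{thm1} cannot be extended. This observation is independent of the rest of the paper.

\begin{theorem}\label{thm2}
There is an integral cubic form in nine variables which satisfies \eqref{gc} and whose singular series is not absolutely convergent.
\end{theorem}

\subsection{Notation}

We put $e(x)=\exp(2\pi ix)$ and $|\bx|=\max_i|x_i|$. The letter $p$ denotes a prime, and $p \sim R$ means $R<p \le 2R$. Sums over vectors run over integer vectors. Implied constants depend only on $C$ and on the arbitrarily small number $\varepsilon>0$, whose value may change from line to line.

\section{The classical bounds for $S(q,a)$}

The results of this section are known from \cite{hb} and \cite[Section 3]{bernert}, and we include their short proofs. Put
\[
\kappa_q(\bh)=q^{-n}\,\#\{\by \bmod q: M(\bh)\by \equiv \mathbf{0} \bmod q\},
\]
so that $\kappa_p(\bh)=p^{-r_p(\bh)}$.

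\begin{lemma}\label{vdc}
For every $q$ and every real $H \ge 1$ we have
\[
A(q)^2 \le \frac{q^2}{H^n}\sum_{|\bh| \le H}\kappa_q(\bh)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $(a,q)=1$. In $S(q,a)$, replace $\bx$ by $\bx+\bu$, average over the $N \ge H^n$ integer vectors $\bu \in [0,H]^n$, and apply Cauchy--Schwarz to the sum over $\bx$. Each $\bh$ is a difference of two such vectors in at most $N$ ways, so
\[
\left|\frac{S(q,a)}{q^n}\right|^2 \le \frac{1}{N}\sum_{|\bh| \le H}|W(\bh)|, \qquad W(\bh)=\frac{1}{q^n}\sum_{\bx \bmod q}e\left(\frac{aQ_{\bh}(\bx)}{q}\right),
\]
where $Q_{\bh}(\bx)=C(\bx+\bh)-C(\bx)$. This polynomial has degree at most two and Hessian $M(\bh)$, whence $Q_{\bh}(\bx+\by)-Q_{\bh}(\bx)=\bx \cdot M(\bh)\by+Q_{\bh}(\by)-Q_{\bh}(\mathbf{0})$. Therefore
\[
|W(\bh)|^2 \le \frac{1}{q^{2n}}\sum_{\by \bmod q}\left|\sum_{\bx \bmod q}e\left(\frac{a\,\bx \cdot M(\bh)\by}{q}\right)\right|=\kappa_q(\bh).
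\]
Since there are at most $q$ values of $a$, the lemma follows.
\end{proof}

\begin{lemma}\label{minor}
Let $H \ge 1$, $|\bh| \le H$ and $r=r(\bh)$. There is a positive integer $m(\bh) \ll H^r$ such that, for all $q$,
\[
\kappa_q(\bh) \le \frac{\gcd(m(\bh),q^r)}{q^r} \ll \left(\frac{H}{q}\right)^r.
\]
\end{lemma}

\begin{proof}
For $r=0$ take $m(\bh)=1$. Otherwise let $L$ be a non-singular $r \times r$ submatrix of $M(\bh)$ and take $m(\bh)=|\det L|$. Fix the $n-r$ coordinates of $\by$ which do not correspond to columns of $L$. The congruence $M(\bh)\by \equiv \mathbf{0}$ confines the others to one coset of the kernel of $L$ on $(\Z/q\Z)^r$. This kernel has the same order as the cokernel $\Z^r/(L\Z^r+q\Z^r)$, and that order divides both $\det L$ and $q^r$.
\end{proof}

Assume \eqref{gc} and take $H=q^{1/3}$. The two lemmas give
\[
A(q)^2 \ll \frac{q^2}{H^n}\sum_{r=0}^n H^{r+\varepsilon}\left(\frac{H}{q}\right)^{r/2} \ll q^{2-n/3+\varepsilon}.
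\]
For $n \ge 10$ we thus have $A(q) \ll q^{-2/3+\varepsilon}$, and so
\begin{equation}\label{powers}
\sum_p\sum_{k \ge 2}A(p^k) \ll \sum_p p^{-4/3+\varepsilon}<\infty.
\end{equation}

\section{The case of ten or more variables}

The prime moduli remain. Here is the new ingredient.

\begin{lemma}\label{key}
Suppose that $D$ is not identically zero. There is a constant $K$, depending only on $C$, such that for every $H \ge 2$ the set
\[
\mathcal{E}=\{\bh \in \Z^n: |\bh| \le H,\ r_p(\bh)<2n/3 \text{ for some prime } p>KH^2\}
\]
has $O(H^{n-1})$ elements.
\end{lemma}

\begin{proof}
Fix $\bv \in \Z^n$ with $D(\bv) \ne 0$, and let $K>|D(\bv)|$ be large. Every integer vector in $[-H,H]^n$ can be written as $\bu+t\bv$ with an integer $0 \le t \le 2H$, where $\bu$ lies in this cube and $\bu-\bv$ does not. There are $O(H^{n-1})$ such $\bu$. We fix one and show that $\bu+t\bv \in \mathcal{E}$ for only $O(1)$ of these $t$.

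Consider the integer polynomial
\[
f(T)=D(\bu+T\bv)=D(\bv)\det(TI-B), \qquad B=-M(\bv)^{-1}M(\bu).
\]
Write $f=c\,g_1^{e_1}\cdots g_s^{e_s}$ with $c \in \Z$ and pairwise non-proportional irreducible $g_i \in \Z[T]$ of positive degree, and let $\Delta$ be the discriminant of $g_1\cdots g_s$. The leading coefficients of the $g_i$ divide $D(\bv)$. Their complex roots are eigenvalues of $B$ and hence $O(H)$. It follows that
\begin{equation}\label{sizes}
g_i(t) \ll H^{\deg g_i} \quad (0 \le t \le 2H) \qquad \text{and} \qquad 0<|\Delta| \ll H^{n^2}.
\end{equation}

Discard the at most $n$ values of $t$ with $f(t)=0$. Suppose that a remaining $t$ satisfies $r_p(\bu+t\bv)<2n/3$ for some $p>KH^2$. As $p \nmid D(\bv)$, we can reduce $B$ modulo $p$, and its $t$-eigenspace has dimension greater than $n/3$. Thus $t$ is a root of $f$ modulo $p$ of multiplicity greater than $n/3$.

We claim that $p \mid \Delta$. If not, then $g_1\cdots g_s$ has no repeated root modulo $p$. So $p \mid g_i(t)$ for exactly one $i$, and the multiplicity in question equals $e_i$. From $e_i>n/3$ and $e_i\deg g_i \le n$ we get $\deg g_i \le 2$. Now \eqref{sizes} gives $0<|g_i(t)| \le KH^2<p$ if $K$ is large enough, a contradiction.

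By \eqref{sizes}, only $O(1)$ primes $p>KH^2$ divide $\Delta$. For each of them $f$ has at most $n$ roots modulo $p$. Since $0 \le t \le 2H<p$, this leaves $O(1)$ values of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By the Chinese Remainder Theorem,
\[
S(q_1q_2,a_1q_2+a_2q_1)=S(q_1,a_1)S(q_2,a_2)
\]
for coprime $q_1,q_2$, so $A$ is multiplicative. In view of \eqref{powers}, absolute convergence will follow from $\sum_p A(p)<\infty$.

Let $R$ be large and put
\[
H=R^{\frac{n+1}{3(n-1)}}, \qquad \text{so that} \qquad \left(\frac{H^3}{R}\right)^{(n-1)/2}=R.
\]
By \eqref{gc}, only $O(P^{n-1+\varepsilon})$ vectors $|\bx| \le P$ have $D(\bx)=0$, so Lemma \ref{key} applies. Moreover $H \le R^{11/27}$, and therefore $KH^2<R$.

Let $|\bh| \le H$. Only $O(1)$ primes $p \sim R$ divide the integer $m(\bh)$ of Lemma \ref{minor}, and all other $p \sim R$ have $\kappa_p(\bh) \le R^{-r(\bh)}$. Hence
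\[
\sum_{p \sim R}\kappa_p(\bh)^{1/2} \ll R^{1-r(\bh)/2}+\max_{p \sim R}\kappa_p(\bh)^{1/2}.
\]
For $\bh \notin \mathcal{E}$ the maximum is at most $R^{-n/3}$. For $\bh \in \mathcal{E}$ it is $O((H/R)^{r(\bh)/2})$ by Lemma \ref{minor}. By \eqref{gc} and Lemma \ref{key}, the set $\mathcal{E}$ has $O(H^{\min(r,n-1)+\varepsilon})$ elements of rank $r$. Summing over $\bh$, and using $H^2 \le R \le H^3$, we obtain
\begin{align*}
\sum_{|\bh| \le H}\sum_{p \sim R}\kappa_p(\bh)^{1/2}
&\ll \sum_{r=0}^n H^{r+\varepsilon}R^{1-r/2}+\frac{H^n}{R^{n/3}}+\sum_{r=0}^n H^{\min(r,n-1)+\varepsilon}\left(\frac{H}{R}\right)^{r/2}\\
&\ll R^{1+\varepsilon}+\left(\frac{H^3}{R}\right)^{n/3}+R^{\varepsilon}\left(\frac{H^3}{R}\right)^{(n-1)/2} \ll R^{1+\varepsilon},
\end{align*}
since $n/3 \le (n-1)/2$. Cauchy--Schwarz and Lemma \ref{vdc} now yield
\[
\Big(\sum_{p \sim R}A(p)\Big)^2 \ll R\sum_{p \sim R}A(p)^2 \ll \frac{R^{4+\varepsilon}}{H^n}.
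\]
For small $\varepsilon$ this is a negative power of $R$, because
\[
\frac{n(n+1)}{3(n-1)}=\frac{n+2}{3}+\frac{2}{3(n-1)}>4 \qquad (n \ge 10).
\]
Letting $R$ run through the powers of two proves the absolute convergence.

Positivity follows in the standard way. We now have an absolutely convergent product $\mathfrak{S}=\prod_p\chi_p$, where by orthogonality
\[
\chi_p=\lim_{k \to \infty}p^{-k(n-1)}\,\#\{\bx \bmod p^k: C(\bx) \equiv 0 \bmod p^k\}.
\]
It is therefore enough to check that each $\chi_p$ is positive. Lewis \cite{lewis} proved that every cubic form over $\Q_p$ in at least ten variables has a zero $\bz \ne \mathbf{0}$. The case $r=0$ of \eqref{gc} shows that the linear map $\bx \mapsto M(\bx)$ is injective over $\Q$, hence over $\Q_p$. So we can choose $\by \in \Q_p^n$ with $\by \cdot M(\bz)\by \ne 0$. If $\bz$ is a singular zero, then
\[
C(\by+t\bz)=C(\by)+\tfrac{t}{2}\,\by \cdot M(\bz)\by
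\]
has a simple root in $t$. In either case $C$ has a non-singular zero, which we scale to lie in $\Z_p^n$. Say $\partial C/\partial x_1$ does not vanish there. By Hensel's lemma, every $(x_2,\dots,x_n)$ in some non-empty open subset of $\Z_p^{n-1}$ extends to a zero in $\Z_p^n$. Thus $\chi_p$ is at least the measure of that subset, which is positive.
\end{proof}

\section{A counterexample in nine variables}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\Lambda$ be a maximal order in a central division algebra of dimension nine over $\Q$, and let $C$ be the reduced norm, written in a $\Z$-basis of $\Lambda$. We use the standard facts \cite{reiner} that $C$ is an integral cubic form, that $\Lambda \otimes \mathbb{C} \cong \mathrm{Mat}_3(\mathbb{C})$, that $\Lambda \otimes \Z_p \cong \mathrm{Mat}_3(\Z_p)$ for all large $p$, and that these isomorphisms turn $C$ into the determinant.

A non-zero $\bx \in \Z^9$ corresponds to an invertible complex matrix $X$. The quadratic part of $Y \mapsto \det(X+XY)$ is
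\[
\det X \cdot \sum_{i<j}(y_{ii}y_{jj}-y_{ij}y_{ji}),
\]
which is non-degenerate. Hence $r(\bx)=9$ for all $\bx \ne \mathbf{0}$, and \eqref{gc} holds.

For large $p$ and $p \nmid a$, we evaluate $S(p,a)$ by summing first over the last row of a matrix in $\mathrm{Mat}_3(\F_p)$. This gives $p^3$ if the first two rows are linearly dependent and $0$ otherwise. There are $p^4+p^3-p \ge p^4$ dependent pairs of rows, so
\[
\sum_{a=1}^{p-1}\frac{S(p,a)}{p^9} \ge \frac{p-1}{p^2},
\]
and the sum of these terms over $p$ diverges.
\end{proof}

In \cite[Theorem 2]{bernert}, absolute convergence for $n=9$ is derived from a conjectural bound for the number of pairs $(\bh,p)$ with $r_p(\bh) \le r$. It follows that this bound, \cite[Conjecture 2]{bernert}, does not hold for every form satisfying \eqref{gc}.

\end{document}
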